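\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficiently Learning from Untrusted Batches\\ with Any Linear Program}
\author{Claude}
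\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In learning from untrusted batches, each of $N$ users sends $k$ samples from a distribution within distance $\eta$ of $p$, except that an $\eps$-fraction of the users are adversarial. We want to estimate the expectation under $p$ of every function in a given family of test functions. If the family has VC dimension $D$, then roughly $D/\eps^2$ batches suffice in exponential time. Efficient algorithms with $\mathrm{poly}(D)$ batches were known for only a few families, each by a construction of its own. Chen, Li and Moitra, who handled unions of intervals using Haar wavelets, asked which other families are possible.

We show that every family described by a small linear program is possible. If the convex hull of the test functions is the projection of a linear program of size $m$, then one generic algorithm runs in polynomial time, uses $(D/\eps)^2\,\mathrm{polylog}(m/\eps)$ batches, and attains the optimal error $O(\eta+\eps/\sqrt k)$. The same algorithm robustly estimates the mean of a Gaussian in every norm given by a small linear program, with sample complexity about the fourth power of the Gaussian width. Our main tool is a structural lemma: the dual solutions of any linear program yield a dictionary that can take the place of the wavelets. Finally, we show that for statistical query algorithms the dependence on $D^2$ cannot be improved in general, and that an approximate form of our hypothesis is necessary.
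\end{abstract}

\section{Introduction}

The problem of \emph{learning from untrusted batches}, due to Qiao and Valiant \cite{QV18}, has two ingredients.
\begin{enumerate}
\item[(a)] There is an unknown distribution $p$ on $[n]$. Each honest user contributes $k$ independent samples from a distribution within total variation distance $\eta$ of $p$.
\item[(b)] An adversary reads the honest batches and then adds batches of its own, which make up an $\eps$-fraction of the $N$ batches we receive.
\end{enumerate}
Qiao and Valiant proved that the best possible error in total variation is $\Theta(\eta+\eps/\sqrt k)$. Reaching it takes a number of batches proportional to $n$, which is out of the question on a large domain.

Most tasks need less than total variation. They need an estimate $\hat p$ for which
\[
\max_{f\in\cF}|\ip{\hat p-p}{f}|
\]
is small, where $\cF$ is a family of \emph{test functions}. In classification, $\cF$ comes from the hypothesis class. In shape-constrained density estimation, it consists of sign vectors with few sign changes. Statistically, all such families behave alike. If $\cF$ has VC dimension $D$, then $\tilde O(D/\eps^2)$ batches give nearly optimal error \cite{JO20b}, by an algorithm that searches over $\cF$.

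Much less is known about efficient algorithms. On clean data it is enough to maximize a linear function over $\cF$. To detect bad batches one must find a test function whose value varies too much from batch to batch, and this is a \emph{quadratic} maximization over $\cF$. Chen, Li and Moitra \cite{CLM19} overcame this for sign vectors with few sign changes, by using their sparsity in the Haar wavelet basis. As their main open question, they asked what robust algorithms can be obtained from other choices of test functions. The later efficient algorithms \cite{CLM20,JO20b,JO21} also exploit the order structure of intervals. So the general question has remained: \emph{For which families of test functions can we learn from untrusted batches in polynomial time, with a number of batches governed by the VC dimension rather than by the domain?}

\subsection{Our Results}

We show that it suffices for the \emph{linear} problem to be solvable by a linear program.

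\begin{thm}[See Theorem~\ref{thm:main} for formal statement]\label{thm:intro}
Let $\cF\subset\{\pm1\}^n$ have VC dimension $D$, and suppose we are given a linear program of size $m$ that projects onto its convex hull. There is a polynomial time algorithm that estimates $\ip pf$ for all $f\in\cF$ to within
\[
O\Big(\eta+\frac{\eps}{\sqrt k}\Big)
\]
from $(D/\eps)^2\,\mathrm{polylog}(m/\eps)$ untrusted batches of size $k$.
\end{thm}

The algorithm uses nothing about $\cF$ except the linear program. The program may also be a relaxation, in which case $D$ measures the Rademacher complexity of the relaxation. The error is optimal whenever $\cF$ contains a nonconstant function, by the two-point lower bound of \cite{QV18}.

Linear programs capture the usual dynamic programs for empirical risk minimization, as well as optimization over flows, cuts and bipartite matchings. So we obtain a general way to make learning algorithms robust.

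\begin{cor}[See Section~\ref{sec:apps}]\label{cor:class}
Suppose the convex hull of a hypothesis class of VC dimension $D$ has a linear program of size $m$. Then the class can be agnostically learned from $(D/\eps)^2\,\mathrm{polylog}(m/\eps)$ untrusted batches of labeled examples, in polynomial time and with excess error $O(\eta+\eps/\sqrt k)$.
\end{cor}

The method is not specific to batches. It also applies to the basic problem of high-dimensional robust statistics.

\begin{thm}[See Theorem~\ref{thm:gauss} for formal statement]
Let $K$ be a symmetric polytope in the Euclidean unit ball, with Gaussian width $w\ge1$ and a linear program of size $m$. From $(w^4/\eps^2)\,\mathrm{polylog}(m/\eps)$ samples of $N(\mu,I)$ with an $\eps$-fraction of added outliers, one can compute in polynomial time an estimate $\hat\mu$ with $\max_{f\in K}\ip{\hat\mu-\mu}{f}=O(\eps)$.
\end{thm}

Without outliers, $w^2/\eps^2$ samples give this error. Efficient robust estimation of an $s$-sparse mean is known to take about $s^2$ samples in place of $s$ \cite{BDLS17,DKS17,BB20}. Our theorem says that this quadratic gap is the \emph{largest} that can occur for a norm given by a small linear program.

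Finally, we show that neither the hypothesis nor the exponent in Theorem~\ref{thm:intro} can be dispensed with.

\begin{thm}[See Theorem~\ref{thm:lower} for formal statement]
Consider statistical query algorithms that make polynomially many queries and attain error $O(\eps/\sqrt k)$.
\begin{enumerate}
\item For some family with a polynomial-size linear program, they need tolerance corresponding to $\tilde\Omega(D^2/\eps^2)$ batches.
\item For some family with $D=O(\log^2n)$, they need tolerance corresponding to $\tilde\Omega(n/\eps^2)$ batches.
\item If such an algorithm succeeds for a family with tolerance $1/\mathrm{poly}(D)$, then under every distribution the family is approximated by a polynomial-size linear program of complexity $\mathrm{poly}(D,\log n)$.
\end{enumerate}
\end{thm}

For particular families, special algorithms use fewer batches than ours. Nearly $D/\eps^2$ are enough for the whole cube \cite{JO20a} and for unions of intervals \cite{JO21}, with an extra factor $\sqrt{\log(1/\eps)}$ in the error. Part 1 shows that this saving does not extend to all families.

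\subsection{Our Techniques}

Our relaxation is the first one that comes to mind. We multiply the constraints of the linear program in pairs, as in one round of Sherali--Adams, and require the resulting moment matrix to be positive semidefinite. It need not be a good approximation to the quadratic problem in the worst case. What we need is that it does not overfit the sampling noise.

We prove this through a structural fact about linear programs.
\begin{quote}
\emph{If a symmetric polytope has Gaussian width $w$ and a linear program of size $m$, then each of its points is a combination of the same $m$ unit vectors, with coefficients of total size $O(w\sqrt{\log m})$.}
\end{quote}
The unit vectors are the degree-one Fourier coefficients of the dual solution, viewed as a function of a random objective. The coefficients are rescaled variables of the linear program, so the lifted program obeys the representation automatically. The algorithm never has to compute the dictionary.

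To reach the optimal error we run a filter on the data and on a resampled copy of the data at the same time, and subtract the two.

Our structural lemma relies on the nonnegativity of scalar dual variables. \emph{Whether Theorem~\ref{thm:intro} extends to families described by semidefinite programs is the main question we leave open.}

\subsection{Related Work}

After \cite{QV18}, polynomial time algorithms for untrusted batches were given in \cite{CLM19,JO20a}. The algorithm of \cite{JO20a} has error $O(\eta+\eps\sqrt{\log(1/\eps)/k})$. That error was then obtained for piecewise polynomial distributions in \cite{CLM20,JO20b,JO21}. The bound of $\tilde O(s^2d^2\log^3 n/\eps^2)$ batches for $s$ pieces of degree $d$ in \cite{CLM20} is the closest precursor of Theorem~\ref{thm:intro}. Kamath, Majid, Moitra, Mouzakis and Ullman \cite{KMMMU26} recently gave private algorithms. They also proved a statistical query lower bound for the factor $\sqrt{\log(1/\eps)}$, in the stronger model where the adversary \emph{replaces} honest batches. Remark~\ref{rem:replace} treats that model.

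Efficient robust mean estimation goes back to \cite{DKKLMS16,LRV16}, and filtering to \cite{DKKLMS16}. Filtering with a semidefinite relaxation of sparse directions is due to \cite{BDLS17}. Steinhardt, Charikar and Valiant \cite{SCV18} handle norms whose quadratic problem can be approximated in the worst case, and \cite{BLN21} shows that this is a restrictive condition. Error $O(\eps)$ against added outliers was achieved for Gaussian means in \cite{DKKLMS18,DKPP23} and for sparse means in \cite{DKKPP24}, by treating a few bad directions separately. Our exponential weights are of a classical kind \cite{Win95}.

The lift we use is from \cite{SA90,LS91}, and the role of dual solutions in extended formulations is from \cite{Yan91}. Closest to our structural lemma is work of Fawzi \cite{Faw18}, who combined such factorizations with Gaussian width and hypercontractivity to prove lower bounds for polyhedral approximations of the semidefinite cone. Talagrand \cite{Tal87} showed that any set of small width lies in the convex hull of an infinite sequence of short vectors. Our lemma bounds the number of vectors by the size of the program. The width of a relaxation was used to trade time for samples in \cite{CJ13}. Our lower bounds follow the correlation method of \cite{BFJKMR94,FGRVX17}, and the converse follows the characterization of statistical query learning in \cite{Fel12}. Statistical query mean estimation in general norms, without outliers, is studied in \cite{LNRW19}.

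\subsection{Organization}

Section~\ref{sec:high} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} gives the algorithm and analyzes it under deterministic conditions. Section~\ref{sec:heart} proves the structural lemma and uses it to establish those conditions. Section~\ref{sec:apps} contains the applications, including Gaussians, and Section~\ref{sec:lower} contains the lower bounds.

\section{High-Level Argument}\label{sec:high}

\subsection{Robust Mean Estimation}

Write $K$ for the convex hull of $\pm\cF$ and $\|u\|=\max_{f\in K}\ip uf$. After scaling by $\sqrt k$, the frequency vector of an honest batch is $\sqrt k\,p$ plus noise whose variance is at most one along every $f\in K$. We must locate $\sqrt k\,p$ to within $O(\eps)$ in this norm. Bad batches that move the mean much further also inflate the variance along some $f$. We would therefore like to maximize $f^\top\Gamma f$ over $K$, where $\Gamma$ is the excess covariance. We will maximize $\ip\Gamma M$ over a convex set $\cM$ containing the matrices $ff^\top$. This is useful only if the value is small when $\Gamma$ is pure sampling noise.

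\subsection{Quantifying over $K$ via Duality}

As a model case, let $K$ lie in the Euclidean unit ball and have width $w$, and let $\Gamma$ have independent standard Gaussian entries. Write the points of $K$ as $f=Ty$, where $y\ge0$ ranges over the linear program. The structural lemma gives $f=\sum_iy_i\psi_i$ with $\sum_iy_i\|\psi_i\|_2=\tilde O(w)$. Then
\[
f^\top\Gamma f=\sum_i y_i\ip{\Gamma^\top\psi_i}{f}\le\sum_iy_i\|\Gamma^\top\psi_i\|=\tilde O(w^2),
\]
because each of the $m$ vectors $\Gamma^\top\psi_i$ is Gaussian and so has norm $\tilde O(w)\|\psi_i\|_2$. The only nonlinear step multiplies a valid linear inequality by some $y_i\ge0$. Hence the bound holds on all of $\cM$. Sampling noise behaves like $\Gamma/\sqrt N$, so $N\approx w^4$ suffices. In the batch setting we apply the lemma to one half of each batch and use the randomness of the other half.

\subsection{Filtering Against a Reference Sample}

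The usual filter must spare almost all honest points, which is why it loses a factor $\sqrt{\log(1/\eps)}$. We instead build a reference sample by reassembling the observed points into new batches and centering them. Once the batches are broken up, the adversary changes the law of the noise by only $O(\eps)$ on smooth functions. We apply the same smooth weights to the data and to the reference sample. The bias that the weights cause on honest points then cancels, and we can afford to filter until the bad points have bounded weighted variance.

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $C$ denotes an absolute constant that may change from line to line. The variables $\sigma_1,\sigma_2,\dots$ are independent uniform signs. For $M\succeq0$ we put $\|u\|_M=(u^\top Mu)^{1/2}$.

\begin{defn}
A polytope $K\subset\R^n$ has a \emph{linear program of size $m\ge2$} if
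\[
K=\{Ty:y\in\cY\},\qquad \cY=\{y\in\R^m: y\ge0,\ Hy=h\},
\]
where $T,H,h$ are rational and $\cY$ is nonempty and bounded.
\end{defn}

We always assume $K=-K$, and $\|u\|$ denotes the seminorm $\max_{f\in K}\ip uf$. Symmetry costs little. If $K_0$ has a program of size $m$, then $\conv(\pm K_0)$ has one of size $2m+2$: take $T(y^+-y^-)$ with $Hy^\pm=t^\pm h$ and $t^++t^-=1$, all variables being nonnegative.

Samples come from a finite set $\cX\subset\R^n$ with $\|x\|\le1$ for all $x\in\cX$. For distributions on $[n]$, we take $\cX$ to be the standard basis, so that the mean of $p$ is $p$ itself.

\begin{defn}
The pair $(K,\cX)$ has \emph{complexity} at most $D\ge1$ if, for all finite sequences $x_s\in\cX$ and $c_s\in\R$,
\[
\E\Big\|\sum_s\sigma_sc_sx_s\Big\|\le\sqrt D\,\|c\|_2.
\]
\end{defn}

If $K$ has $L\ge 2$ vertices, we can take $D=2\log L$. If $K=\conv(\pm\cF)$ for $\cF\subset\{\pm1\}^n$ of VC dimension $V\ge1$, and $\cX$ consists of signed basis vectors, we can take $D=CV$. This is Dudley's entropy bound, applied with the measure that gives $x_s$ mass proportional to $c_s^2$ \cite[Section 8.3]{Ver18}.

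\subsection{The Generative Model}

\begin{defn}
Let $p$ be a distribution on $\cX$ with mean $\mu$. An \emph{$\eps$-corrupted set of $N$ $\eta$-diverse batches of size $k$} is generated as follows.
\begin{itemize}
\item Fix a set $G\subseteq[N]$ with $|G|\ge(1-\eps)N$, and distributions $p_b$ on $\cX$ with $\tv(p_b,p)\le\eta$ for $b\in G$. Draw $x_{bj}\sim p_b$ independently for $b\in G$ and $j\in[k]$.
\item An adversary sees these points, chooses $x_{bj}\in\cX$ for $b\notin G$, and presents the batches in any order.
\end{itemize}
\end{defn}

\subsection{Probabilistic Toolkit}

\begin{fact}\label{fact:sums}
Let $v_1,\dots,v_t$ be independent mean-zero random vectors with values in $2\conv(\pm\cX)$, and let $c_1,\dots,c_m\in\R^t$ have Euclidean norm at most one. Then
\[
\E\Big\|\sum_sc_{1s}v_s\Big\|^2\le CD\qquad\text{and}\qquad\E\max_{i\le m}\Big\|\sum_sc_{is}v_s\Big\|\le C\sqrt{D+\log m}.
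\]
\end{fact}
\begin{proof}
By convexity, the inequality defining $D$ extends to points of $\conv(\pm\cX)$. By symmetrization, each norm therefore has mean at most $4\sqrt D$. Changing $v_s$ changes the $i$-th norm by at most $4|c_{is}|$. By McDiarmid's inequality, each norm is sub-Gaussian about its mean with variance proxy $4$. Both bounds follow.
\end{proof}

\begin{fact}[Vector contraction \cite{Mau16}]\label{fact:maurer}
If $\Psi:\R^2\to\R$ is $L$-Lipschitz and $S$ is a bounded set of sequences $(s_b,t_b)_{b\le N}$, then, with independent signs $\sigma_b,\sigma_b'$,
\[
\E\sup_S\sum_b\sigma_b\Psi(s_b,t_b)\le\sqrt2L\;\E\sup_S\sum_b(\sigma_bs_b+\sigma_b't_b).
\]
\end{fact}

\section{Efficiently Learning with Any Linear Program}\label{sec:main}

\begin{thm}\label{thm:main}
There are absolute constants $\eps_0,C>0$ such that the following holds. Let $K=-K$ have a linear program of size $m$, let $(K,\cX)$ have complexity at most $D$, and let $0<\eps\le\eps_0$. There is an algorithm that takes the linear program, $\eps$, $\eta$, and an $\eps$-corrupted set of
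\begin{equation}\label{eq:N}
N\ge C\,D\,(D+\log m)\log m\cdot\frac{\log^2(1/\eps)}{\eps^2}
\end{equation}
$\eta$-diverse batches of size $k$, runs in time polynomial in the size of its input, and with probability at least $9/10$ outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le C(\eta+\eps/\sqrt k)$.
\end{thm}

We may assume that
\begin{equation}\label{eq:eta}
\eta\sqrt k\le\eps.
\end{equation}
Indeed, if $\eta>\eps_0$ we can output $0$. Otherwise we raise $\eps$ to $\max(\eps,\eta)$ and keep only the first $\min(k,\lfloor\eps^2/\eta^2\rfloor)$ points of each batch. The new value of $\eps/\sqrt k$ is at most the larger of its old value and $\sqrt2\eta$.

\subsection{A Semidefinite Relaxation}

\begin{defn}
Let $\cM$ be the set of matrices $M=TYT^\top$ such that $M\succeq0$ and, for some $y\in\cY$, the matrix $Y\in\R^{m\times m}$ is symmetric, is entrywise nonnegative, and satisfies $HY=hy^\top$.
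\end{defn}

The set $\cM$ is convex and compact. Taking $Y=yy^\top$ shows that it contains $ff^\top$ for every $f\in K$, and in particular $0$. The $i$-th column $Y_i$ of $Y$ is nonnegative and satisfies $HY_i=y_ih$. Since $\cY$ is bounded, this means that
\begin{equation}\label{eq:col}
Y_i\in y_i\cY.
\end{equation}
For $u\in\R^n$, linear programming duality gives a vector $\pi$ with $H^\top\pi\ge T^\top u$ and $\ip\pi h=\|u\|$. The \emph{dual slack} $a(u)=H^\top\pi-T^\top u$ is therefore nonnegative, and
\begin{equation}\label{eq:dual}
\ip{a(u)}{y}=\|u\|-\ip u{Ty}\qquad\text{for all }y\in\cY.
\end{equation}

\begin{lem}\label{lem:dom}
For all $M\in\cM$ and $u\in\R^n$, we have $\|u\|_M\le\|u\|$.
\end{lem}
\begin{proof}
By \eqref{eq:col} and \eqref{eq:dual}, $Ya(\pm u)=\|u\|y\mp YT^\top u$. Hence
\[
0\le a(-u)^\top Ya(u)=\|u\|\big(\|u\|+\ip u{Ty}\big)-u^\top T\big(\|u\|y+YT^\top u\big)=\|u\|^2-u^\top Mu.\qedhere
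\]
\end{proof}

For $A\in\cM$, let $\omega_A(z)=\exp(-z^\top Az)$. A \emph{weighted statistic} is a function of one of the forms
\[
F_{A,M}(z)=\omega_A(z)\,z^\top Mz\quad(M\in\cM),\qquad\quad F_{A,f}(z)=\omega_A(z)\,\ip zf\quad(f\in K).
\]
We call these \emph{quadratic} and \emph{linear}. We write $|z|_F$ for $\|z\|_M$ in the first case and for $|\ip zf|=\|z\|_{ff^\top}$ in the second.

\begin{lem}\label{lem:smooth}
For all $z,u,u'$, we have $|\omega_A(z+u)-\omega_A(z)|\le\|u\|_A$. Every weighted statistic $F$ satisfies
\begin{align}
|F(z+u)-F(z)|&\le2(1+|z|_F^2)(\|u\|+\|u\|^2),\label{eq:shift}\\
|\partial_u\partial_{u'}F(z)|&\le5(1+|z|_F^2)\|u\|\|u'\|.\label{eq:hess}
\end{align}
\end{lem}
\begin{proof}
Put $t=\|z\|_A$. Then $|\partial_u\omega_A(z)|\le2te^{-t^2}\|u\|_A\le\|u\|_A$, which gives the first claim. Similarly $|\partial_u\partial_{u'}\omega_A(z)|\le(4t^2+2)e^{-t^2}\|u\|_A\|u'\|_A\le3\|u\|_A\|u'\|_A$.

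Write $F=\omega_AP$, and use Lemma~\ref{lem:dom} throughout. The left side of \eqref{eq:shift} is at most $|P(z+u)-P(z)|+|P(z)|\|u\|$. This is at most $2|z|_F\|u\|+\|u\|^2+|z|_F^2\|u\|$ in the quadratic case, and at most $(1+|z|_F)\|u\|$ in the linear case. By the product rule, the left side of \eqref{eq:hess} is at most $\|u\|\|u'\|$ times $3|z|_F^2+4|z|_F+2$ or $3|z|_F+2$, respectively.
\end{proof}

The algorithm takes data $X_1,\dots,X_N$ and reference vectors $\zeta_1,\dots,\zeta_N$, which imitate the noise in the data.

\begin{alg}[\textsc{LiftAndFilter}]\label{alg}
Input: vectors $X_b,\zeta_b$, a starting point $\theta_0$, and parameters $R,\alpha,\eps$.
\begin{enumerate}
\item Set $\theta=\theta_0$ and $r=R$.
\item While $r\ge10^4\alpha$:
\begin{enumerate}
\item Set $z_b=X_b-\theta$, $A=0$ and $\Theta=24(r+r^2)+\alpha^2/\eps$. Write $\nu(F)=\frac1N\sum_b\big(F(z_b)-F(\zeta_b)\big)$.
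\item Find $M\in\cM$ that maximizes $\nu(F_{A,M})$ to within additive error $\Theta$. If $\nu(F_{A,M})\ge2\Theta$, set $A\leftarrow A+M/(4R^2)$ and repeat this step.
\item Set $\theta\leftarrow\theta+\frac1N\sum_b\big(\omega_A(z_b)z_b-\omega_A(\zeta_b)\zeta_b\big)$ and $r\leftarrow r/2$.
\end{enumerate}
\item Return $\theta$.
\end{enumerate}
\end{alg}

\begin{remark}
The objective in Step 2(b) is linear in $M$, so that step is a semidefinite program of polynomial size. The set $\cM$ is a rational polytope intersected with the semidefinite cone. Every matrix in the polytope has range in the span of $K$, and $\cM$ contains a matrix that is positive definite on this span. Mixing with that matrix turns the output of the ellipsoid method into an exactly feasible point. The analysis has enough slack for the exponentials to be rounded to polynomially many bits, and we ignore this rounding.
\end{remark}

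\subsection{Deterministic Conditions}

We analyze the algorithm under the following conditions on a target $\theta^*$ and a set $G$ with $|G|\ge(1-\eps)N$. For $b\in G$, we are given a decomposition $X_b=\theta^*+\delta_b+\xi_b$.
\begin{enumerate}[label=(\Roman*)]
\item We have $\|\theta_0-\theta^*\|\le R$, $\|X_b-\theta^*\|\le R$ for all $b$, and $\|\delta_b\|\le2\eps$ for $b\in G$.
\item For all $M\in\cM$, we have $\frac1N\sum_{b\in G}\|\xi_b\|_M^2\le2$.
\item The quantity $\big|\frac1N\sum_{b\in G}F(\xi_b)-\frac1N\sum_{b\le N}F(\zeta_b)\big|$ is at most $\alpha$ for every linear weighted statistic, and at most $\alpha^2/\eps$ for every quadratic one.
\end{enumerate}

For batches, let $\mu_b$ be the mean of $p_b$, and take
\[
X_b=\frac1{\sqrt k}\sum_jx_{bj},\qquad\theta^*=\sqrt k\mu,\qquad\delta_b=\sqrt k(\mu_b-\mu),\qquad\theta_0=0,\qquad R=2\sqrt k.
\]
For distributions $q=(q_1,\dots,q_k)$ on $\cX$, let $\cN(q)$ be the law of $k^{-1/2}\sum_j(x_j-\E x_j)$ for independent $x_j\sim q_j$. Thus $\xi_b\sim\cN(p_b,\dots,p_b)$. Let $P_j$ be the empirical distribution of $x_{1j},\dots,x_{Nj}$, bad points included. We draw the reference vectors $\zeta_b$ independently from $\cN(P_1,\dots,P_k)$.

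\begin{lem}\label{lem:cond}
Assume \eqref{eq:N} and \eqref{eq:eta}. There is an absolute constant $C_0\ge1$ such that, with probability at least $9/10$, Conditions (I)--(III) hold with $\alpha=C_0\eps$.
\end{lem}

We prove Lemma~\ref{lem:cond} in Section~\ref{sec:heart}.

\subsection{Analysis of the Filter}

\begin{lem}\label{lem:filter}
Suppose (I)--(III) hold with $\eps\le10^{-4}$ and $\alpha\ge\eps$. Then Algorithm~\ref{alg} makes at most $4R^2$ updates to $A$ in each round, and it returns $\theta$ with $\|\theta-\theta^*\|\le10^4\alpha$.
\end{lem}
\begin{proof}
We show that if $\|\theta-\theta^*\|\le r$ at the start of a round, then the new point $\theta'$ satisfies $\|\theta'-\theta^*\|\le r/2$. For $b\in G$ we have $z_b=\xi_b+\Delta_b$, where $\Delta_b=\theta^*-\theta+\delta_b$ and $\|\Delta_b\|\le2r$. Split $\nu=\nu_{\rm good}+\nu_{\rm bad}$, where $\nu_{\rm bad}(F)=\frac1N\sum_{b\notin G}F(z_b)$. By \eqref{eq:shift}, (II) and (III),
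\begin{equation}\label{eq:good}
|\nu_{\rm good}(F_{A,M})|\le6(2r+4r^2)+\alpha^2/\eps\le\Theta\qquad\text{for all }A,M\in\cM.
\end{equation}

\emph{The filter stops quickly.} Put $\gamma=1/(4R^2)$ and $\lambda=2\eps/\Theta\le1$. Consider an update made while $A\in\cM$. By \eqref{eq:good}, $\nu_{\rm bad}(F_{A,M})\ge\Theta$. By (I) and Lemma~\ref{lem:dom}, $\gamma\|z_b\|_M^2\le1$ for all $b$. Since $e^{-x}\le1-x/2$ on $[0,1]$, the update lowers the bad weight $\frac1N\sum_{b\notin G}\omega_A(z_b)$ by at least $\gamma\Theta/2$. The bad weight starts at no more than $\eps$. By induction, after $t$ updates we have $t\gamma\le\lambda$ and $A\in\lambda\cM\subseteq\cM$. In particular $t\le4R^2$. When the updates stop, $\nu(F_{A,M})\le3\Theta$ for every $M$, and so
\begin{equation}\label{eq:bad}
\nu_{\rm bad}(F_{A,M})\le4\Theta\qquad\text{for all }M\in\cM.
\end{equation}

\emph{The error halves.} Fix $f\in K$ and let $F=F_{A,f}$, so that $\ip{\theta'-\theta}{f}=\nu(F)$. By Cauchy--Schwarz and \eqref{eq:bad} with $M=ff^\top$, we have $|\nu_{\rm bad}(F)|\le2\sqrt{\eps\Theta}$. For $b\in G$,
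\[
F(z_b)-F(\xi_b)-\ip{\Delta_b}f=\big(\omega_A(z_b)-\omega_A(\xi_b)\big)\ip{\xi_b}f-\big(1-\omega_A(z_b)\big)\ip{\Delta_b}f.
\]
Write $A=\lambda A'$ with $A'\in\cM$. By Lemma~\ref{lem:smooth}, $|\omega_A(z_b)-\omega_A(\xi_b)|\le\|\Delta_b\|_A$ and $1-\omega_A(z_b)\le\|z_b\|_A$. So the right side is at most
\[
2r\sqrt\lambda\,\big(|\ip{\xi_b}f|+\|\xi_b\|_{A'}+2r\big)
\]
in absolute value. By (II), summing this over $G$ and dividing by $N$ gives at most $6\sqrt\lambda(r+r^2)\le\sqrt{\eps\Theta}$. Also, $\frac1N\sum_{b\in G}\Delta_b$ is within $\eps r+2\eps$ of $\theta^*-\theta$. Adding these bounds and the error $\alpha$ from (III),
\[
\|\theta'-\theta^*\|\le3\sqrt{\eps\Theta}+\eps r+2\eps+\alpha\le15\sqrt{\eps r}+16\sqrt\eps\,r+6\alpha.
\]
This is less than $r/3$, because $r\ge10^4\alpha\ge10^4\eps$ and $\eps\le10^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg} with $\alpha=C_0\eps$ and output $\hat\mu=\theta/\sqrt k$. By Lemmas~\ref{lem:cond} and~\ref{lem:filter}, $\|\hat\mu-\mu\|\le10^4C_0\eps/\sqrt k$. The algorithm solves $O(k\log(2k/\eps))$ semidefinite programs. We halt it if it exceeds this bound.
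\end{proof}

\section{Controlling the Relaxation}\label{sec:heart}

\subsection{A Dictionary from Duality}

Fix vectors $u_1,\dots,u_t\in\R^n$ and let
\[
W=\Big(\E\Big\|\sum_s\sigma_su_s\Big\|^2\Big)^{1/2}.
\]

\begin{lem}[Structural lemma]\label{lem:dict}
There are vectors $\psi_1,\dots,\psi_m\in\R^t$ such that every $y\in\cY$ satisfies
\[
\ip{u_s}{Ty}=\sum_iy_i\psi_{is}\ \text{ for all }s,\qquad\text{and}\qquad\sum_iy_i\|\psi_i\|_2\le CW\sqrt{\log m}.
\]
\end{lem}
\begin{proof}
Let $u_\sigma=\sum_s\sigma_su_s$, and define $\psi_i=-\E[a_i(u_\sigma)\,\sigma]\in\R^t$. By \eqref{eq:dual},
\[
\sum_iy_i\psi_{is}=\E\big[\sigma_s\ip{u_\sigma}{Ty}\big]-\E\big[\sigma_s\|u_\sigma\|\big]=\ip{u_s}{Ty}.
\]
The second expectation vanishes because $\|u_\sigma\|$ is an even function of $\sigma$.

Write $\psi_i=\|\psi_i\|_2\,c_i$ with $c_i$ a unit vector, and let $Z=\max_i|\ip{c_i}\sigma|$. Since $a_i\ge0$,
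\[
\|\psi_i\|_2=-\E\big[a_i(u_\sigma)\ip{c_i}\sigma\big]\le\E\big[a_i(u_\sigma)Z\big].
\]
By \eqref{eq:dual} again, $\sum_iy_ia_i(u_\sigma)\le2\|u_\sigma\|$. Therefore
\[
\sum_iy_i\|\psi_i\|_2\le2\,\E\big[\|u_\sigma\|Z\big]\le2W\,(\E Z^2)^{1/2}.
\]
Finally, $\E Z^2\le C\log m$, since $Z$ is a maximum of $m$ variables that are sub-Gaussian with variance proxy one.
\end{proof}

Taking the $u_s$ to be the standard basis, we have $W\le Cw$ for $w$ the Gaussian width of $K$. This gives the statement in the introduction. The next lemma uses the dictionary to reduce one bilinear problem over $\cM$ to $m$ linear problems over $K$.

\begin{lem}\label{lem:lift}
There are unit vectors $c_1,\dots,c_m\in\R^t$, which depend on $u_1,\dots,u_t$ only, such that for all $v_1,\dots,v_t\in\R^n$,
\[
\sup_{M\in\cM}\Big|\sum_su_s^\top Mv_s\Big|\le CW\sqrt{\log m}\cdot\max_{i\le m}\Big\|\sum_sc_{is}v_s\Big\|.
\]
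\end{lem}
\begin{proof}
Take $\psi_i$ and $c_i$ as above, and let $M=TYT^\top$. By \eqref{eq:col}, the linear identity of Lemma~\ref{lem:dict} applies to every column of $Y$. Since $Y$ is symmetric, this gives $u_s^\top TY=\sum_i\psi_{is}Y_i^\top$. Hence
\[
\sum_su_s^\top Mv_s=\sum_i\|\psi_i\|_2\Big\langle TY_i,\sum_sc_{is}v_s\Big\rangle.
\]
By \eqref{eq:col}, $TY_i\in y_iK$, so the $i$-th inner product is at most $y_i\|\sum_sc_{is}v_s\|$ in absolute value. Now apply the second part of Lemma~\ref{lem:dict}.
\end{proof}

\subsection{Uniform Convergence}

For independent random vectors $\xi_1,\dots,\xi_N$, define
\[
\cR=\E\sup_{M\in\cM}\Big|\frac1N\sum_b\sigma_b\,\xi_b^\top M\xi_b\Big|+\E\Big\|\frac1N\sum_b\sigma_b\xi_b\Big\|.
\]

\begin{lem}\label{lem:rad}
Suppose each $\xi_b$ has a law of the form $\cN(q)$, where $q$ may depend on $b$. Then
\begin{equation}\label{eq:rad}
\cR\le C\sqrt{D(D+\log m)\log m/N}.
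\end{equation}
Moreover, for all $b$, all $M\in\cM$ and all $t\ge0$,
\begin{equation}\label{eq:tail}
\E\|\xi_b\|_M^2\le1\qquad\text{and}\qquad\Pr\big[\|\xi_b\|_M\ge1+t\big]\le e^{-t^2/2}.
\end{equation}
\end{lem}
\begin{proof}
Write $\xi_b=k^{-1/2}\sum_jv_{bj}$, where the $v_{bj}=x_{bj}-\E x_{bj}$ are independent. By Lemma~\ref{lem:dom}, $\E\|v_{bj}\|_M^2\le\E\|x_{bj}\|_M^2\le1$. This gives the first part of \eqref{eq:tail}. The second part is McDiarmid's inequality with differences $2/\sqrt k$. The second term of $\cR$ is at most $C\sqrt{D/N}$ by Fact~\ref{fact:sums}.

For the first term, let $J$ be a uniformly random subset of $[k]$ and put $\xi_b^J=k^{-1/2}\sum_{j\in J}v_{bj}$. Then
\[
\xi_b^\top M\xi_b=4\,\E_J\big[(\xi_b^J)^\top M\xi_b^{J^c}\big]+\frac1k\sum_jv_{bj}^\top Mv_{bj}.
\]
Fix $J$ and $\sigma$, and apply Lemma~\ref{lem:lift} with $u_b=\xi_b^J$ and $v_b=\sigma_b\xi_b^{J^c}$. The vectors $c_i$ and the number $W$ depend only on the points indexed by $J$. Conditionally on those points, $\sum_bc_{ib}v_b$ is a combination of the independent vectors $v_{bj}$, $j\notin J$, and its coefficient vector has norm at most one. So Fact~\ref{fact:sums} gives $\E\max_i\|\sum_bc_{ib}v_b\|\le C\sqrt{D+\log m}$. It also gives $\E W^2\le CDN$. Thus
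\[
\E\sup_M\Big|\sum_b\sigma_b(\xi_b^J)^\top M\xi_b^{J^c}\Big|\le C\sqrt{DN\log m}\,\sqrt{D+\log m}.
\]
For the diagonal terms, fix $j$ and condition on all the points. Apply Lemma~\ref{lem:lift} with $u_b=v_{bj}$ and $v_b=\sigma_bv_{bj}$. The vectors $\sigma_bv_{bj}$ are independent and have mean zero, so Fact~\ref{fact:sums} gives the same bound. Averaging over $J$ and $j$ proves \eqref{eq:rad}.
\end{proof}

\begin{lem}\label{lem:uc}
Let $\eps\le1/10$, and let $\xi_1,\dots,\xi_N$ be independent vectors that satisfy \eqref{eq:tail} and $\cR\le\eps/\log(1/\eps)$. Then, with the supremum taken over all weighted statistics,
\[
\E\sup_F\Big|\frac1N\sum_b\big(F(\xi_b)-\E F(\xi_b)\big)\Big|\le C\eps.
\]
\end{lem}
\begin{proof}
By \eqref{eq:tail}, there is $\Lambda=C\log(1/\eps)\ge1$ with $\E(\|\xi_b\|_M^2-\Lambda)_+\le\eps$ for all $b$ and $M$. Symmetrization and the scalar contraction inequality give
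\begin{equation}\label{eq:excess}
\E\sup_M\frac1N\sum_b\big(\|\xi_b\|_M^2-\Lambda\big)_+\le\eps+2\cR\le3\eps.
\end{equation}
Let $\Psi(s,t)$ be $e^{-\max(s,0)}$ times the projection of $t$ onto $[-\Lambda,\Lambda]$. This function is $2\Lambda$-Lipschitz. Let $F^\flat(z)$ be $\Psi(z^\top Az,z^\top Mz)$ or $\Psi(z^\top Az,\ip zf)$, according to the type of $F$. In both cases $|F(z)-F^\flat(z)|\le(|z|_F^2-\Lambda)_+$. So replacing $F$ by $F^\flat$ changes the quantity in the lemma by at most $4\eps$. Apply symmetrization and Fact~\ref{fact:maurer} to $\Psi$ and to $-\Psi$, for each of the two types. This bounds the quantity for $F^\flat$ by $C\Lambda\cR\le C\eps$.
\end{proof}

\subsection{The Reference Sample}

Write $\cN(q)F$ for the expectation of $F$ under $\cN(q)$. The following bound does not grow with $k$, because centering removes the first-order terms in Lindeberg's replacement argument.

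\begin{lem}\label{lem:lind}
For every weighted statistic $F$, we have $|\cN(q)F-\cN(q')F|\le\frac Ck\sum_j\tv(q_j,q_j')$.
\end{lem}
\begin{proof}
It is enough to treat the case where $q$ and $q'$ differ in one coordinate $j$. Let $z$ be the contribution of the other coordinates. It has mean zero, and $\E|z|_F^2\le1$. Put $\Phi(u)=\E F(z+u/\sqrt k)$. By \eqref{eq:hess}, the second derivative of $\Phi$ is at most $30/k$ on the ball $\|u\|\le2$. So on this ball, $\Phi$ is an affine function plus a $(60/k)$-Lipschitz function.

Couple $x\sim q_j$ and $x'\sim q_j'$ so that they differ with probability $\tau=\tv(q_j,q_j')$. The vectors $x-\E x$ and $x'-\E x'$ lie in the ball and have mean zero, so the affine part has the same expectation on both. Their expected distance is at most $4\tau$. The two expectations of $\Phi$ therefore differ by at most $240\tau/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
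Condition (I) follows from \eqref{eq:eta}. By \eqref{eq:N} and Lemma~\ref{lem:rad}, Lemma~\ref{lem:uc} applies to any $N/2$ or more independent vectors with laws of the form $\cN(q)$. For random quantities indexed by weighted statistics, write $U(F)\approx V(F)$ if $\E\sup_F|U(F)-V(F)|\le C\eps$. Let $\cN_0=\cN(p,\dots,p)$.

For the honest batches, Lemmas~\ref{lem:uc} and~\ref{lem:lind}, together with $\eta\le\eps$, give
\begin{equation}\label{eq:honest}
\frac1{|G|}\sum_{b\in G}F(\xi_b)\approx\frac1{|G|}\sum_{b\in G}\cN(p_b,\dots,p_b)F\approx\cN_0F.
\end{equation}

For the reference vectors, couple each honest point $x_{bj}$ with a point $x^*_{bj}\sim p$. Do this independently for each $(b,j)$, so that the two points differ with probability at most $\eta$. Let $P_j^*$ be the empirical distribution of $(x^*_{bj})_{b\in G}$. Then $\E\,\tv(P_j,P_j^*)\le\eps+\eta$. Apply Lemma~\ref{lem:uc} conditionally on the data, and then Lemma~\ref{lem:lind}:
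\[
\frac1N\sum_bF(\zeta_b)\approx\cN(P)F\approx\cN(P^*)F.
\]
Let $\Delta=\frac1{|G|\sqrt k}\sum_{b\in G}\sum_j(x^*_{bj}-\mu)$. By Fact~\ref{fact:sums}, $\E\|\Delta\|^2\le CD/N\le C\eps^2$. So by \eqref{eq:shift} and \eqref{eq:tail},
\[
\cN(P^*)F\approx\E_{\zeta\sim\cN(P^*)}F(\zeta+\Delta).
\]

To compare the last quantity with $\cN_0F$, we use a permutation argument in the style of Hoeffding \cite{Hoe63}. Take independent uniform permutations $\pi_1,\dots,\pi_k$ of $G$, and put $\xi_b^\pi=k^{-1/2}\sum_j(x^*_{\pi_j(b),j}-\mu)$. Given the points $x^*$, each $\xi_b^\pi$ is distributed as $\zeta+\Delta$. Unconditionally, the $\xi_b^\pi$ are independent with law $\cN_0$. By Jensen's inequality and Lemma~\ref{lem:uc},
\[
\E_{\zeta\sim\cN(P^*)}F(\zeta+\Delta)=\E_\pi\frac1{|G|}\sum_{b\in G}F(\xi_b^\pi)\approx\cN_0F.
\]
We conclude that $\frac1N\sum_bF(\zeta_b)\approx\cN_0F$.

Since $|\cN_0F|\le1$, relation \eqref{eq:honest} remains true if the first $1/|G|$ is replaced by $1/N$. Markov's inequality now gives (III). For $\eps_0$ small enough, (II) follows from \eqref{eq:honest} with $A=0$.
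\end{proof}

\begin{remark}[Replacement]\label{rem:replace}
Suppose instead that $N$ honest batches are drawn and the adversary replaces up to $\eps N$ of them. The proof above still compares the reference vectors with the $N$ original batches. By \eqref{eq:excess} and Markov's inequality, deleting $\eps N$ of these changes the quadratic sums in (III) by $O(\eps\log(1/\eps))$. By Cauchy--Schwarz, it changes the linear sums by $O(\eps\sqrt{\log(1/\eps)})$. So (III) holds with $\alpha=C\eps\sqrt{\log(1/\eps)}$, and Theorem~\ref{thm:main} holds with its error multiplied by $\sqrt{\log(1/\eps)}$.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{Classification and Shape Constraints}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $\cF\subset\{\pm1\}^n$ be the class and let $K=\conv(\pm\cF)$. Encode an example $x\in[n]$ with label $\ell\in\{\pm1\}$ as the signed basis vector $\ell e_x$. The error of $f$ is then $(1-\ip\mu f)/2$. Compute $\hat\mu$ by Theorem~\ref{thm:main}, and use the linear program to find a vertex of $\conv\cF$ that maximizes $\ip{\hat\mu}f$. Its excess error is at most $\|\hat\mu-\mu\|$.
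\end{proof}

\paragraph{Dynamic programs.}
Suppose the members of $\cF$ are generated from the top down by an acyclic system of rules. Each state is responsible for a set of coordinates. A rule assigns signs to some of them and divides the rest among successor states. Give each rule a variable for the expected number of times it is used, and impose flow conservation at each state. Every solution is realized by choosing rules at random in proportion to their variables, so this program projects onto $\conv\cF$ \cite{MRC90}. Its size is the number of rules.

For example, consider decision trees with $s$ leaves and axis-parallel splits, on a grid of $n$ points in any dimension. A state is a box together with a budget of leaves, so $m=\mathrm{poly}(n,s)$. Counting the trees gives $D=O(s\log n)$. Corollary~\ref{cor:class} learns them properly from $(s/\eps)^2\,\mathrm{polylog}(n/\eps)$ batches. Small linear programs also exist for every family of vertex sets definable in monadic second-order logic on a graph of bounded treewidth \cite{KKT16}.

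\paragraph{Piecewise polynomials.}
Sign vectors with at most $\ell\ge1$ sign changes have $m=O(n\ell)$ and $D=O(\ell)$. Suppose $p$ is within total variation distance $\mathrm{opt}$ of a distribution that is polynomial of degree $d$ on each of $s$ intervals, and take $\ell=Cs(d+1)$. Projecting $\hat\mu$ onto the simplex in the seminorm $\|\cdot\|$ is a linear program, and it at most doubles the error. By \cite[Lemma 5.1]{CLM19}, which rests on \cite{ADLS17}, a distribution within $\zeta$ of $p$ in this seminorm can be converted in polynomial time into one within $O(\zeta+\mathrm{opt})$ in total variation. We obtain error $O(\mathrm{opt}+\eta+\eps/\sqrt k)$ from $(\ell/\eps)^2\,\mathrm{polylog}(n/\eps)$ batches.

\paragraph{Relaxations.}
The linear problem over $\cF$ need not be tractable. Let $\mathcal Q$ be any list of subsets of $[n]$, and let $\cF$ consist of the indicators of disjoint unions of at most $s$ of them. Optimizing over $\cF$ is set packing. Let $K$ be the symmetric convex hull of the functions
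\[
\sum_{S\in\mathcal Q}y_S\mathbf 1_S\qquad\text{with}\qquad y\ge0,\quad\sum_Sy_S\le s,\quad\sum_Sy_S\mathbf 1_S\le1.
\]
For $u=\sum_j\sigma_jc_jx_j$, put $\pi(S)=\sum_{j:x_j\in S}c_j^2$. By Cauchy--Schwarz, $\sum_Sy_S\sqrt{\pi(S)}\le\sqrt s\,\|c\|_2$. Hence $\|u\|\le\sqrt s\,\|c\|_2\max_S|\ip u{\mathbf 1_S}|/\sqrt{\pi(S)}$, where the maximum is over $\pi(S)>0$. So $D\le2s\log(2|\mathcal Q|)$, and Theorem~\ref{thm:main} estimates the mass of all these unions at once.

\subsection{Gaussian Mean Estimation in General Norms}

\begin{thm}\label{thm:gauss}
Let $K=-K$ lie in the Euclidean unit ball of $\R^n$ and have a linear program of size $m$. Let $w=\E_{g\sim N(0,I)}\|g\|$ and $D=1+w^2$. Let $\eps\le\eps_0$, and let $N$ satisfy \eqref{eq:N}. Suppose at least $(1-\eps)N$ points are drawn from $N(\mu,I)$, and an adversary then adds the rest. There is a polynomial time algorithm that, with probability at least $4/5$, outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le C\eps$.
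\end{thm}
\begin{proof}
Add the constraint $\tr M\le1$ to the definition of $\cM$. The set remains convex and still contains every $ff^\top$, so the lemmas about $\cM$ continue to hold. Take $\theta^*=\mu$ and $\delta_b=0$, and draw the $\zeta_b$ from $N(0,I)$.

For (I), let $R_0=\sqrt n+\sqrt{2\log(100N)}$. With probability $0.99$, every honest point is within Euclidean distance $R_0$ of $\mu$. Let $\theta_0$ be a data point within $2R_0$ of more than half of the data. Then $\|\theta_0-\mu\|_2\le3R_0$. Replace by $\theta_0$ every point that is further than $4R_0$ from it. No honest point is affected, and (I) holds with $R=7R_0$.

Standard Gaussian vectors $\xi_b$ satisfy \eqref{eq:tail}, because $\tr M\le1$ and $\|\cdot\|_M$ is $1$-Lipschitz. They also satisfy \eqref{eq:rad}. To see this, take independent copies $\xi_b'$ and write
\[
\xi_b^\top M\xi_b=\tr M+\E_{\xi'}\big[(\xi_b-\xi_b')^\top M(\xi_b+\xi_b')\big].
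\]
The vectors $u_b=\xi_b-\xi_b'$ and $v_b=\sigma_b(\xi_b+\xi_b')$ are independent, with law $N(0,2I)$. By Gaussian concentration, $\E W^2\le2DN$ and $\E\max_i\|\sum_bc_{ib}v_b\|\le\sqrt2\,(w+\sqrt{2\log m})$. Now apply Lemma~\ref{lem:lift}. The term $\tr M$ contributes at most $1/\sqrt N$ to $\cR$, and the linear term contributes $w/\sqrt N$.

Applying Lemma~\ref{lem:uc} to the honest points and to the $\zeta_b$ gives (II) and (III) with $\alpha=C\eps$, with probability $9/10$. Lemma~\ref{lem:filter} completes the proof.
\end{proof}

The Euclidean ball is approximated within a constant factor by a linear program of size $O(n)$ \cite{BN01}. Intersecting it with the $\ell_1$ ball of radius $\sqrt s$ gives $w^2=O(s\log n)$, and recovers the bounds for sparse means \cite{BDLS17,DKKPP24} up to logarithmic factors.

The bound on $\cR$ is also useful without outliers. If $\hat\Sigma$ is the empirical second moment matrix of $N$ standard Gaussians, then $\E\sup_{M\in\cM}|\ip M{\hat\Sigma-I}|\le2\cR$. So for every such $K$, a semidefinite program certifies the restricted isometry bound $\max_{f\in K}|f^\top(\hat\Sigma-I)f|\le\delta$ once $N\ge(D/\delta)^2\,\mathrm{polylog}(m)$.

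\section{Lower Bounds}\label{sec:lower}

In this section $\cX$ is the standard basis, $K\subseteq[-1,1]^n$, $\eta=0$ and $\eps\le1/2$. A \emph{statistical query algorithm} with tolerance $\tau$ accesses a distribution $\cD=(1-\eps)p^{\otimes k}+\eps Q$ on batches. It asks for expectations of functions $\phi:[n]^k\to[0,1]$ and receives them to within $\tau$. Answering such a query from data takes about $\tau^{-2}$ batches. We say the algorithm is \emph{$\kappa$-accurate} if, for all $p$, all $Q$ and all valid answers, its output satisfies $\|\hat p-p\|\le\kappa\eps/\sqrt k$ with probability at least $2/3$.

\begin{thm}\label{thm:lower}
Fix $\kappa\ge1$ and $0<\delta\le1$. Put $\beta=3\kappa/\delta$ and $B=2\beta^2e^{\beta^2/2}$, and suppose $k\ge\beta^2$.
\begin{enumerate}
\item For every prime $s$, there is a $K$ with $n,m\le2s^2$ and $D\le2s\log(2s)$ such that, for each integer $1\le t<s$, a $\kappa$-accurate algorithm has $\tau<B\eps t/s$ or makes at least $s^{t-1}/6$ queries.
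\item For every large even $n$, there is a $K$ with $D=O(\log^2n)$ such that a $\kappa$-accurate algorithm has $\tau\le CB\eps\log n/\sqrt n$ or makes $n^{\Omega(\log n)}$ queries.
\item Suppose some $\kappa$-accurate algorithm for $K$ makes $q$ queries of tolerance $\tau$, and let $\rho=\tau/(B\eps)$. Then for every $p$ there are $L\le6q/\rho^2$ functions $u_i:[n]\to[-1,1]$ with the following property. Up to an additive constant, each $f\in K$ is within $L_1(p)$ distance $\delta$ of the polytope $\rho^{-1}\conv(0,\pm u_1,\dots,\pm u_L)$.
\end{enumerate}
\end{thm}

In part 1, take $t=\lceil\log s\rceil$. Then polynomially many queries force $\tau^{-2}=\tilde\Omega(D^2/\eps^2)$. The polytope in part 3 has a linear program with $2L+1$ variables, and its Rademacher averages are bounded as in the definition of complexity with $D=2\rho^{-2}\log(2L+1)$. It is only an approximation and may depend on $p$, so part 3 is not an exact converse to Theorem~\ref{thm:main}.

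All three parts follow from one lemma. We write $pu$ for the entrywise product.

\begin{lem}\label{lem:sq}
In the setting of Theorem~\ref{thm:lower}, let $p$ be a distribution and let $\rho>0$. Suppose $u_1,\dots,u_L:[n]\to[-1,1]$ satisfy $\E_pu_i=0$, $\|pu_i\|\ge\delta$, and $|\E_pu_iu_j|\le\rho$ for $i\ne j$. Then a $\kappa$-accurate algorithm with $\tau\ge B\eps\rho$ makes at least $L\rho^2/6$ queries.
\end{lem}
\begin{proof}
Let $\gamma=\beta\eps/\sqrt k$. Let $a$ be $\gamma$ with probability $1-\eps$, and $-\gamma(1-\eps)/\eps$ otherwise. Then $\E a=0$ and $|a|\le\beta/\sqrt k\le1$. Since $\E|a|\le2\gamma$, we also have $|\E a^t|\le2\eps(\beta/\sqrt k)^t$. Define
\[
\cD_0=p^{\otimes k},\qquad\cD_i=\E_a\big[(p+a\,pu_i)^{\otimes k}\big].
\]
These are valid inputs, with targets $p$ and $p+\gamma pu_i$. The two targets are at least $\gamma\delta=3\kappa\eps/\sqrt k$ apart, so no output is correct for both.

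Let $\ell_i=\cD_i/\cD_0-1$ and $\rho_{ij}=\E_pu_iu_j$. Then
\[
|\E_{\cD_0}\ell_i\ell_j|=\Big|\sum_{t\ge2}\binom kt(\E a^t)^2\rho_{ij}^t\Big|\le4\eps^2\sum_{t\ge2}\frac{(\beta^2|\rho_{ij}|)^t}{t!}\le\frac{B^2\eps^2\rho_{ij}^2}2.
\]
Given a query $\phi$, let $S$ be the set of $i$ with $\E_{\cD_i}\phi-\E_{\cD_0}\phi>\tau$. By Cauchy--Schwarz,
\[
\tau^2|S|^2\le\E_{\cD_0}\Big(\sum_{i\in S}\ell_i\Big)^2\le\frac{B^2\eps^2}2\big(|S|+|S|^2\rho^2\big),
\]
and so $|S|\le\rho^{-2}$. The same holds for deviations below $-\tau$. Thus the answer $\E_{\cD_0}\phi$ is valid for all but $2\rho^{-2}$ of the $\cD_i$.

Suppose the algorithm makes fewer than $L\rho^2/6$ queries, and give it these answers. With probability at least $2/3$, its output is correct for $\cD_0$. For a uniformly random $i$, all the answers are valid for $\cD_i$ with probability more than $2/3$. So for some $i$, the algorithm fails on $\cD_i$ with probability more than $1/3$. This is a contradiction.
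\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For part 1, let $r$ be the power of two in $(s,2s]$. Let $\chi_a$, $a\in\mathbb F_s$, be distinct nonconstant rows of the Walsh--Hadamard matrix of order $r$. The domain is $\mathbb F_s\times[r]$, and $K$ consists of the functions $f$ with $f(j,\cdot)\in\conv\{\pm\chi_a\}$ for each $j$. This polytope has a linear program with $2s^2$ variables, and it has $(2s)^s$ vertices. Let $p$ be uniform. For each polynomial $g$ of degree at most $t$ over $\mathbb F_s$, put $u_g(j,x)=\chi_{g(j)}(x)$. Since $u_g\in K$, we have $\|pu_g\|\ge1$. Distinct polynomials agree in at most $t$ places, so Lemma~\ref{lem:sq} applies with $L=s^{t+1}$ and $\rho=t/s$.

For part 2, let $p$ be uniform and choose $L=\lceil n^{\log n}\rceil$ independent random balanced sign vectors $u_i$. By Hoeffding's inequality and a union bound, with positive probability all their correlations are at most $\rho=C\log n/\sqrt n$. Apply Lemma~\ref{lem:sq} with $K=\conv(\pm u_i)$.

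For part 3, take a maximal sequence $u_1,\dots,u_L$ satisfying the hypotheses of Lemma~\ref{lem:sq}. That lemma shows that one exists and that $L\le6q/\rho^2$. Let $K'=\rho^{-1}\conv(0,\pm u_1,\dots,\pm u_L)$, and let $u:[n]\to[-1,1]$ have $\E_pu=0$. By maximality, either $\|pu\|<\delta$, or $|\E_puu_i|>\rho$ for some $i$. In both cases, every $f\in K$ satisfies
\[
\E_puf\le\delta+\max_{g\in K'}\E_pug.
\]
By the minimax theorem, for each $f$ there is a single $g\in K'$ with $\E_pu(f-g)\le\delta$ for all such $u$. The maximum of the left side over $u$ equals $\min_{c\in\R}\E_p|f-g-c|$.
\end{proof}

\end{document}
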